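\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TAp}{Theorem A$'$}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\ed}{\on{ed}}
\newcommand{\spec}{\on{Spec}}
\newcommand{\trdeg}{\on{trdeg}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\s}{\subseteq}

\title{Infinite essential dimension and rational function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L15, 12F10, 12F20}

\begin{document}

\begin{abstract}
	G. Bresciani proved that every infinite pro-finite étale group scheme has a torsor of infinite essential dimension, using a theorem of Zel'manov to reduce to abelian groups. We give a short proof which needs only elementary field theory: the extension by which Waterhouse realized a pro-finite group as a Galois group is already such a torsor. The same idea shows that the étale hypothesis can be removed.
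\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The essential dimension of a torsor, a notion going back to Buhler and Reichstein \cite{br97}, is the least transcendence degree of a field to which the torsor descends. For torsors under a fixed finite group scheme it is bounded. Bresciani discovered that for pro-finite groups even an individual torsor may need infinitely many parameters.

\subsection{Bresciani's theorem}

The purpose of this note is to give an elementary proof of the following result, which is \cite[Theorem A]{bre21}.

\begin{TA}[\ref{main}]
	Over any field $k$, every infinite pro-finite étale group scheme $G$ has a torsor $T$, defined over some extension of $k$, with $\ed_{k}T=\infty$.

	Consequently, the pro-finite étale group schemes of finite essential dimension are exactly the finite ones.
\end{TA}

The only earlier proof I know is the original one, which has three stages. First, Zel'manov's deep theorem that an infinite compact group has an infinite abelian subgroup \cite[Theorem 2]{ze92} is combined with Pontryagin duality to find a closed subgroup of $G(\bar{k})$ of the form $\Z_{l}$ or $\prod_{i}\Z/l_{i}$. Second, torsors under these groups are built by a recursive lifting procedure. This uses Kummer and Artin--Schreier theory, the vanishing of $\on{H}^{2}(K,\Z/p)$ in characteristic $p$, a specialization argument, and the compatibility of $\on{H}^{1}$ with projective limits. Third, one shows that inducing a torsor from a closed subgroup preserves its essential dimension.

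Theorem A is the motivation for the variants of essential dimension studied in the rest of \cite{bre21}. Those variants, and the theorems about them, are not treated here.

\subsection{Torsors with rational total space}

Our proof needs none of the three stages. It rests on the following observation, see Lemma \ref{rational}. Suppose that the \emph{total space} of a torsor over $K$ is the spectrum of a rational function field $L$, algebraic over $K$. If the torsor descends to a field of finite transcendence degree, then the functions on the descended torsor involve only finitely many of the variables. These variables must then generate $L$ over $K$, so $L/K$ is finite.

Torsors of this kind have been known for a long time. Waterhouse \cite{wat74} realized any pro-finite group as a Galois group by letting it permute variables indexed by the cosets of its open normal subgroups. We include his construction with its proof, which takes a few lines.

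One more idea is borrowed. In Step 2 of the proof of \cite[Lemma 3.2]{bre21}, Bresciani uses the fact that a subfield of $k(t_{1},t_{2},\dots)$ of finite transcendence degree lies in some $k(t_{1},\dots,t_{m})$. He applies it to the \emph{base} of the torsor, and it then remains to construct a torsor which descends to none of these fields. The new point is to apply it to the total space, where it finishes the proof without any information on the structure of the group.

\subsection{Non-étale group schemes}

Since the observation does not require $L/K$ to be separable, we also obtain a more general statement.

\begin{TAp}[\ref{general}]
	Theorem A holds for all pro-finite group schemes, étale or not.
\end{TAp}

The only additional ingredient is the existence of quotients by free actions of finite group schemes. Theorem A is proved in Section \ref{etale}, and does not depend on this extension.

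\section{Notations and preliminaries}

Fix a field $k$ with algebraic closure $\bar{k}$. A group scheme $G$ over $k$ is \emph{pro-finite} (resp.\ \emph{pro-finite étale}) if it is a filtered projective limit of finite (resp.\ finite étale) group schemes. It is \emph{infinite} if $\dim_{k}\cO(G)=\infty$.

A $G$-\emph{torsor} over an extension $K/k$ is a non-empty $K$-scheme $T$ with a right action of $G$ for which $(t,g)\mapsto(t,tg)$ is an isomorphism $T\times_{k}G\to T\times_{K}T$. By fpqc descent, $T$ is affine. We say that $T$ \emph{descends} to an intermediate field $k\s E\s K$ if $T\simeq Q_{K}$ for some $G$-torsor $Q$ over $E$. The minimum of $\trdeg(E/k)\in\mathbb{N}\cup\{\infty\}$ over such fields is $\ed_{k}T$, and $\ed_{k}G$ is the supremum of $\ed_{k}T$ over all $K$ and $T$.

We use two textbook facts about fields.
\begin{itemize}
	\item A field $F$ is algebraically closed in any purely transcendental extension $F(Z)$. Indeed, $F[Z]$ is integrally closed, so a non-zero element of $F(Z)$ algebraic over $F$ lies in $F[Z]$ together with its inverse, and hence is constant.
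	\item Artin's theorem \cite[Chapter VI, Theorem 1.8]{lang}: if a finite group $H$ acts faithfully on a field $F$, then $F/F^{H}$ is Galois with group $H$. In other words, $[F:F^{H}]=|H|$ and $a\otimes b\mapsto(h\mapsto a\,h(b))$ is an isomorphism $F\otimes_{F^{H}}F\to\on{Map}(H,F)$.
\end{itemize}

The easy direction of Theorem A is well known, see \cite[\S 4]{bf03}. Here is a direct argument.

\begin{lemma}\label{finite}
	A finite group scheme $G$ over $k$ has finite essential dimension.
	\begin{proof}
		Let $n=\dim_{k}\cO(G)$ and let $\spec A$ be a $G$-torsor over $K$, so that $\dim_{K}A=n$. Choose a $k$-basis of $\cO(G)$ and a $K$-basis $e_{1}=1,e_{2},\dots,e_{n}$ of $A$. The multiplication of $A$ and the coaction $A\to A\otimes_{k}\cO(G)$ are each given by $n^{3}$ structure constants. If $E\s K$ is the field they generate over $k$, the torsor descends to $\spec\bigoplus_{i}Ee_{i}$. Thus $\ed_{k}G\le 2n^{3}$.
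	\end{proof}
\end{lemma}

\section{Essential dimension of pro-finite étale group schemes}\label{etale}

\begin{theorem}\label{main}
	Over any field $k$, every infinite pro-finite étale group scheme $G$ has a torsor $T$, defined over some extension of $k$, with $\ed_{k}T=\infty$.

	Consequently, the pro-finite étale group schemes of finite essential dimension are exactly the finite ones.
\end{theorem}

We first give an obstruction to descent, in which no group appears, and then a torsor to which it applies.

\subsection{Descent of rational function fields}

\begin{lemma}\label{rational}
	Let $k\s k'\s K\s L$ be fields such that $L=k'(X)$ for a set of variables $X$ and $L/K$ is algebraic. Suppose that $L\simeq B\otimes_{E}K$ as $K$-algebras, where $B$ is an algebra over an intermediate field $k\s E\s K$ with $\trdeg(E/k)<\infty$. Then $L/K$ is finite.
	\begin{proof}
		Regard $B$ as a subring of $L$. The powers of an element $b\in B$ are linearly dependent over $K$, and hence over $E$ because $L=B\otimes_{E}K$. So $B$ is algebraic over $E$.

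		A transcendence basis of $E/k$ is finite, so it lies in $k'(Y)$ for some finite subset $Y\s X$. Then $B$ is algebraic over $k'(Y)$. Since $L$ is purely transcendental over $k'(Y)$, this forces $B\s k'(Y)$.

		As $B$ spans $L$ over $K$, we get $L=K(Y)$. This is a finitely generated algebraic extension of $K$, hence a finite one.
	\end{proof}
\end{lemma}

\subsection{Waterhouse's extension}

\begin{proof}[Proof of Theorem \ref{main}]
	Let $\Gamma$ be the pro-finite group $G(\bar{k})$, and let $N$ range over its open normal subgroups. Since $G$ is pro-finite étale, we have $\cO(G_{\bar{k}})=\varinjlim_{N}\on{Map}(\Gamma/N,\bar{k})$. In particular $\Gamma$ is infinite.

	Following \cite{wat74}, take $X=\bigsqcup_{N}\Gamma/N$ as a set of variables, let $\Gamma$ permute them by left translation, and put
	\[L=\bar{k}(X),\qquad K=L^{\Gamma}.\]
	A rational function involves finitely many variables, so $L$ is the filtered union of the fields $L^{N}$. The finite group $\Gamma/N$ acts faithfully on $L^{N}$, because this field contains the variables in $\Gamma/N$. By Artin's theorem, $[L^{N}:K]=[\Gamma:N]$ and
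	\[L^{N}\otimes_{K}L^{N}\xrightarrow{\ \sim\ }\on{Map}(\Gamma/N,L^{N}).\]
	Taking the union over $N$, we see that $L/K$ is algebraic of infinite degree and that $L\otimes_{K}L\to L\otimes_{k}\cO(G)$ is an isomorphism. The latter says that $T=\spec L$ is a $G$-torsor over $K$.

	If $T$ descends to a torsor $\spec B$ over $E$, then $L\simeq B\otimes_{E}K$, and Lemma \ref{rational} with $k'=\bar{k}$ shows that $\trdeg(E/k)$ is infinite. Thus $\ed_{k}T=\infty$. The second assertion follows from the first and Lemma \ref{finite}.
\end{proof}

\section{Non-étale group schemes}

For a general pro-finite group scheme, we replace the permutation action with the regular representation. At each finite level this is the usual construction of a generic torsor from a generically free representation, see \cite[\S 4]{bf03}.

The role of Artin's theorem is played by the following case of \cite[Exposé V, Théorème 4.1]{sga3}. Let a finite group scheme $H$ over $k$ act on an affine $k$-scheme $U$, and assume that $H(S)$ acts freely on $U(S)$ for every $k$-algebra $S$. If $C=\cO(U)^{H}$, then $U\to\spec C$ is finite locally free and $U\times_{k}H\to U\times_{C}U$ is an isomorphism.

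\begin{theorem}\label{general}
	Over any field $k$, every infinite pro-finite group scheme $G$ has a torsor of infinite essential dimension. Consequently, the pro-finite group schemes of finite essential dimension are exactly the finite ones.
	\begin{proof}
		Write $R=\cO(G)$ as a filtered union of finite dimensional Hopf subalgebras $R_{i}$, and put $G_{i}=\spec R_{i}$. Let $V_{i}$ be the affine space $\spec\on{Sym}R_{i}$ and $L_{i}$ its function field. For a $k$-algebra $S$, the set $V_{i}(S)$ of $k$-linear maps $R_{i}\to S$ is an associative $S$-algebra under convolution, and $G_{i}(S)$ is a subgroup of its group of units. The units form a non-empty affine open subscheme $U_{i}\s V_{i}$, namely the locus where the determinant of left multiplication is invertible. Right multiplication gives a free action of $G_{i}$ on $U_{i}$.

		Let $C_{i}=\cO(U_{i})^{G_{i}}$, with fraction field $K_{i}$. The localization $\cO(U_{i})\otimes_{C_{i}}K_{i}$ is a domain which is finite over $K_{i}$, so it is the field $L_{i}$. Hence $\spec L_{i}$ is a $G_{i}$-torsor over $K_{i}$: the coaction induces an isomorphism
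		\[L_{i}\otimes_{K_{i}}L_{i}\xrightarrow{\ \sim\ }L_{i}\otimes_{k}R_{i}.\]

		If $R_{i}\s R_{j}$, the restriction map $V_{j}\to V_{i}$ is a surjective homomorphism of algebras. It therefore induces a dominant morphism $U_{j}\to U_{i}$, equivariant with respect to $G_{j}\to G_{i}$. This gives inclusions $K_{i}\s K_{j}$ and $L_{i}\s L_{j}$ compatible with the coactions. Put $K=\bigcup_{i}K_{i}$ and $L=\bigcup_{i}L_{i}$. Then $L/K$ is algebraic, and in the limit we obtain an $L$-linear isomorphism $L\otimes_{K}L\simeq L\otimes_{k}R$. Thus $T=\spec L$ is a $G$-torsor over $K$, and $[L:K]=\dim_{k}R=\infty$.

		Finally, $L$ is the fraction field of $\on{Sym}R$, so $L=k(X)$ with a basis $X$ of $R$ as the set of variables. Lemma \ref{rational} with $k'=k$ gives $\ed_{k}T=\infty$. The second assertion again follows using Lemma \ref{finite}.
	\end{proof}
\end{theorem}

\begin{remark}
	The theorem does not extend to all affine group schemes which are not of finite type. For instance, every torsor under $\prod_{\mathbb{N}}\mathbb{G}_{m}$ over a field is a product of $\mathbb{G}_{m}$-torsors, and so is trivial by Hilbert's theorem 90. Pro-finiteness is what makes $L/K$ algebraic in the arguments above.
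\end{remark}

\end{document}
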